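# The Chiral Condensate of Holographic Nuclear Matter at All Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cold nuclear matter in hard-wall AdS/QCD with bulk baryon fields, where a decrease of the chiral condensate and the nucleon mass has so far been found numerically. Keeping only the nucleon level, we prove that the mass decreases strictly at all densities, but that the condensate eventually changes sign. We then include every baryon level and the $U(1)_B$ repulsion, and solve the mean field equations at large $N_c$. For Yukawa couplings $g^2\le18\pi^2N_c$, the condensate never increases and never changes sign, whatever the potential on the infrared wall. Unless it vanishes at a finite density, it falls as $\rho^{-(\kappa-1)/3}$ with $\kappa=\sqrt{1+g^2/4\pi^2N_c}$. We also obtain the equation of state in closed form in terms of the condensate.

## 1 Introduction

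Chiral symmetry is expected to be restored in dense matter. At low density the first step is model independent [1],
$$\sigma/\sigma_0\simeq1-0.37\,\rho/\rho_0 ,\tag{1}$$
where $\sigma$ is the chiral condensate and $\rho_0=0.16\ {\rm fm}^{-3}$. Beyond this one needs a model. The hard-wall model of AdS/QCD [2], with the bulk baryons of Hong, Inami and Yee [3], is a natural choice because it contains the condensate and the whole tower of nucleon resonances.

Kim, Lee and Yee [4] introduced a density in this model through a bilinear of the lowest baryon mode. They found numerically that the condensate and the nucleon mass decrease, more slowly than (1) suggests. He and Harada [5], using the mean field method of Ref. [6], added the $U(1)_B$ gauge field and again found a decrease numerically. Neither calculation fills a Fermi sea or determines the high density limit.

Other holographic descriptions disagree even on the sign of the effect. The condensate grows with density in the D3/D7 model of Ref. [7], and first falls and then grows in the generalized Sakai–Sugimoto model [8]. Hard-wall models with a homogeneous instanton ansatz have been solved numerically [9, 10], and in Ref. [9] a potential on the wall allows chiral restoration at finite density.

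In this work we treat the model of Ref. [4] analytically. In its original truncation we prove that the nucleon mass decreases at every density, and show that the truncation cannot describe chiral restoration. Our main result concerns the theory with all baryon levels and the vector repulsion, at large $N_c$. There the condensate is a non-increasing function of the chemical potential $\mu$ for an arbitrary wall potential, and
$$\lim_{\mu\to\infty}\mu^{\kappa-1}\sigma=C,\qquad \kappa=\sqrt{1+\frac{g^2}{4\pi^2N_c}}\ .\tag{2}$$
The constant $C$ is finite, and it is positive unless the scalar field on the wall tends to zero. To our knowledge neither statement has been obtained before.

Several ingredients come from earlier work. A self-consistent Fermi sea behind a hard wall was studied by Sachdev [11]. Baryon charge that spreads along the holographic direction, with a sharp edge moving to the UV, was found by Rozali et al. [12]; see also Ref. [13]. Scaling regions supported by a charged fluid are familiar from electron stars [14], on which neutral scalars have also been studied [15]. The wall potential is due to Da Rold and Pomarol [16].

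After setting up the model in the next section, we derive the density dependence in Section 3. In Section 4 we make the wall value of the scalar dynamical and return to Eq. (1).

## 2 The model with a Fermi sea of bulk baryons

We use the metric $ds^2=(dx^\mu dx_\mu-dz^2)/z^2$, $0<z\le z_m$, with two massless flavors. The bifundamental scalar $X$ has Lagrangian ${\rm Tr}(|DX|^2+3|X|^2)$. The spinors $N_{1,2}$ have bulk masses $\pm\nu$, with $\nu=3N_c/2-2$, and the coupling $-g\bar N_1XN_2+{\rm h.c.}$ We write
$$X=\frac zg\,w(z)\,{\bf 1},\qquad w\simeq\tfrac12g\sigma z^2\quad(z\to0),\qquad w(z_m)=W .$$
In vacuum $w=W_0z^2/z_m^2$. The Dirichlet condition of Refs. [4, 5] keeps $W=W_0$ in matter.

Let $\phi(z)$ be the time component of the $U(1)_B$ field, normalized so that a baryon has unit charge. Extending the gauge group to $U(2)_L\times U(2)_R$, with $g_5^2=12\pi^2/N_c$, gives it the coupling $e^2=N_c^2g_5^2/4=3\pi^2N_c$.

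In terms of the mode functions of Ref. [4], define $\psi_L=(u_L,v_L)=z^{-2}(f_{1L},-f_{2L})$ and $\psi_R=(u_R,v_R)=z^{-2}(f_{2R},f_{1R})$. The Dirac Hamiltonian at momentum $k$, measured from the Fermi level, is
$$H_k=\begin{pmatrix}k&M\\ M&-k\end{pmatrix}-\phi,\qquad M=\begin{pmatrix}w&\partial_z+\nu/z\\-\partial_z+\nu/z&-w\end{pmatrix},\tag{3}$$
with $v_{L,R}(z_m)=0$. The moduli of the eigenvalues of $M$ are the baryon masses. A real normalized eigenfunction of $H_k$ has the densities
$$n_\psi=u_L^2+v_L^2+u_R^2+v_R^2,\qquad s_\psi+ip_\psi=2(u_L+iv_L)(u_R+iv_R),$$
so that $|s_\psi+ip_\psi|\le n_\psi$. Multiplying the four rows of $H_k\psi=E\psi$ by $(u_R,-v_R,u_L,-v_L)$, or by $(v_R,u_R,v_L,u_L)$, and adding, we find
$$(E+\phi)\,s_\psi=w\,n_\psi+(u_Lv_L+u_Rv_R)',\tag{4}$$
$$(E+\phi)\,p_\psi=\frac\nu z\,n_\psi+\tfrac12(v_L^2+v_R^2-u_L^2-u_R^2)'.\tag{5}$$

Baryon levels are those that are positive at $\phi=0$, followed in order as $\phi$ is turned on. As usual in relativistic mean field theory, we drop the Dirac sea and fill the baryon levels with $E<0$. We consider $\phi\ge0$, so that there are no antibaryons. Let $n,s,p$ be the sums of $n_\psi,s_\psi,p_\psi$ over filled levels with measure $4\,d^3k/(2\pi)^3$. The field equations are
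$$\Big(\frac{w'}z\Big)'=\frac{g^2}4\,s,\qquad\Big(\frac{\phi'}z\Big)'=e^2n,\qquad\phi(0)=\mu,\quad\phi'(z_m)=0,\tag{6}$$
and $\rho=\int n\,dz$. Integrating the first equation twice gives
$$\sigma=\frac{2W}{gz_m^2}-\frac g4\int_0^{z_m}\Big(1-\frac{z^2}{z_m^2}\Big)s\,dz .\tag{7}$$

## 3 Finite nuclear density

### 3.1 In-medium nucleon mass with one level

We begin with the truncation of Ref. [4], at any $N_c$ and $g>0$. There is no vector field, $W=W_0$, and only the nucleon level is filled. We keep the Fermi motion, so the ground state minimizes
$${\cal E}[w]=\frac2{g^2}\int_0^{z_m}\frac{w'^2}z\,dz+4\int_{k<k_F}\frac{d^3k}{(2\pi)^3}\sqrt{k^2+m_N[w]^2}\ .\tag{8}$$
Here $m_N[w]$ is the eigenvalue of $M$ connected to the zero mode at $w=0$, with normalized eigenfunction $(u,v)$. A minimizer exists, because a bound on the first term makes the functions $w$ equicontinuous and $m_N$ is continuous under uniform convergence. It solves (6) with $s=\rho_s(u^2-v^2)$, where the scalar density $\rho_s$ has the sign of $m_N$.

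The angle $\alpha$ defined by $\tan\alpha=v/u$ obeys
$$\alpha'=m_N-w\cos2\alpha-\frac\nu z\sin2\alpha,\qquad\alpha(0)=\alpha(z_m)=0 .\tag{9}$$
If $\alpha$ exceeded $\pi/4$, it would cross this value upward at some $z_a$ and downward at some $z_b>z_a$. This requires $\nu/z_a\le m_N\le\nu/z_b$, which is impossible. The same argument applies at $-\pi/4$, and these values can be touched only at $z=\nu/|m_N|$. Hence $u^2>v^2$ except possibly at one point. Since $\delta m_N=\int(u^2-v^2)\,\delta w\,dz$, the mass is a strictly increasing functional of $w$.

Suppose $m_N\le0$ at a minimizer. Then $s\le0$, so $w$ is concave in $z^2$ and lies above its vacuum profile. This gives $m_N>0$, a contradiction. Therefore $m_N>0$, $w$ is convex in $z^2$, and (7) gives $\sigma<\sigma_0$ at every density.

Now take minimizers with masses $m_1,m_2$ at densities $\rho_1<\rho_2$. Using each as a trial function for the other and adding the inequalities, we get
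$$\int_{\rho_1}^{\rho_2}d\rho\,\Big[\sqrt{k_F^2+m_2^2}-\sqrt{k_F^2+m_1^2}\Big]\le0 .$$
Thus $m_2\le m_1$. If they were equal, one profile would be a minimizer at both densities and would solve (6) with two different values of $\rho_s$. *The nucleon mass is therefore strictly decreasing at all densities.*

For the high density limit, choose a smooth $\alpha$ with $|\alpha|<\pi/4$ that vanishes near $z=0$ and at $z_m$, with $\alpha'(z_m)=-W_0$. Setting $m_N=0$ in (9) defines an admissible trial profile. Comparison with it shows that, for the minimizers, both the gradient energy and $\rho(\sqrt{k_F^2+m_N^2}-k_F)$ stay bounded. Hence $m_N\to0$.

Suppose $\sigma\ge0$ along a sequence $\rho\to\infty$. Convexity would give $w\ge0$, and a subsequence would converge uniformly to a non-negative profile with $w(z_m)=W_0$. Such a profile has $m_N>0$, a contradiction. So in this truncation *the condensate becomes negative at high density and stays negative*. To describe chiral restoration we turn to the full equations.

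### 3.2 All levels at large $N_c$

We let $N_c\to\infty$ with
$$\lambda=\frac{g^2}{4e^2}=\frac{g^2}{12\pi^2N_c}$$
fixed, and assume $0<\lambda\le3/2$. At $N_c=3$ this means $g\le23$, which covers the fitted values $g=9.3$ [4] and $g=14.4$ [3].

From now on $z$ is measured in units of $z_m$, energies and momenta in $\nu/z_m$, densities in $\rho_*=2\nu/e^2z_m^3$, and $\sigma$ in $2\nu/gz_m^3$. In (3)–(5), $\nu/z$ becomes $1/z$ and each derivative acquires a factor $1/\nu$. A dot denotes $d/dt$ with $t=z^2$, and $n,s,p$ are regarded as measures in $t$. Then $\ddot w=\lambda s$, $\ddot\phi=n$ and $\sigma=\dot w(0)$.

Define the local baryon mass
$$m(t)=\sqrt{1/t+w(t)^2}\quad(t<1),\qquad m(1)=W .$$
The lower value on the wall belongs to the mode $u\propto z^\nu$, which is bound there. We now show that, for fixed $\rho>0$ and $W>0$, solutions of (6) exist for large $\nu$ and converge to a solution of
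$$\begin{gathered}\ddot w=\lambda\frac wm\,n\quad(0<t<1),\qquad\phi(t)=\mu-\int\min(t,t')\,n(dt'),\\ \phi\le m\ \text{ on }(0,1],\qquad\phi=m\ \text{ on the support of }n .\end{gathered}\tag{10}$$
Since $|s|\le n$, we have $|\dot w|\le W+\lambda\rho$ and $|\dot\phi|\le\rho$ for all $\nu$. We may therefore pass to convergent subsequences.

*The Dirac sea stays away from the Fermi level.* Suppose an eigenvalue of $M$ tended to zero. Eq. (5) at $k=\phi=0$, integrated against $1-z$, would show that the eigenfunction concentrates at the wall. The integral of (4) would then give $W=0$. So $|M|\ge\epsilon_0>0$ for large $\nu$, and the sea lies below $-\epsilon_0$.

*Filled levels are shallow.* Eigenvalues of $H_k$ have slope at most one in $k$. A baryon level at depth $|E|$ therefore contributes at least a constant times $\nu^3|E|^3$ to $\rho$. Hence $E=O(1/\nu)$.

*The potential cannot exceed the mass.* At an interior point, take a constant spinor times a bump of width $\nu^{-1/2}$. At the wall, take $u_{L,R}\propto z^\nu$ and $v_{L,R}=0$. With a suitable spinor these are approximate eigenfunctions, so $H_k$ has an eigenvalue $\sqrt{k^2+m(t)^2}-\phi(t)+o(1)$, uniformly in $k$. If $\phi(t)>m(t)+\epsilon$, we can choose $k$ to put this eigenvalue near $-\frac12\min(\epsilon,\epsilon_0)$. That contradicts the previous two steps. Thus $\phi\le m$ in the limit, and $\mu\le\phi(1)+\rho$ is bounded.

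*Baryons sit where the two are equal.* Sum (4) and (5) over filled levels and integrate against a smooth function, taken to vanish at the wall in the case of (5). Boundary terms are absent, and the terms with $E$ or a derivative are $O(1/\nu)$. The choice $1-z$ bounds $\int n/z$, so no charge accumulates at $z=0$. In the limit, $\phi s=wn$ on $(0,1]$ and $\phi p=n/z$ on $(0,1)$. Together with $|s+ip|\le n$, this gives $\phi\ge m$ on the support of $n$, and (10) follows. The condensate converges by (7).

*Solutions exist.* Replace $\phi$ by $\max(\phi,0)$ in $H_k$. Consider the compact convex set of pairs $(w,\phi-\mu)$ with the prescribed boundary values and the slope bounds above. For each pair, fix $\mu$ so that the Fermi sea has density $\rho$, and compute a new pair from (6). The filled levels are separated from the sea by the first two steps, and the Fermi surfaces have measure zero by analyticity in $k$. The map is thus continuous and has a fixed point by Schauder's theorem. The last two steps apply to it and give $\phi=m>0$ on the support of $n$. As $\phi$ is non-increasing, and constant beyond the support, it is positive for large $\nu$. The replacement then has no effect.

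The same trial functions and identities at $\phi=0$ show that the lowest baryon mass tends to $m_N=\min m$. We will see that (10) has only one solution, so no subsequences are needed.

### 3.3 In-medium chiral condensate

Eqs. (10) are the conditions for a minimum, over $w$ and $n\ge0$, of
$${\cal F}=\frac1{2\lambda}\int\dot w^2dt+\frac12\int\dot\phi^2dt+\int(m-\mu)\,n(dt),\tag{11}$$
with $\phi$ given by its integral formula. Charge at $t<(1+\mu)^{-2}$ has $m-\mu\ge1$, and charge elsewhere has a quadratic Coulomb energy. Since $m$ is lower semicontinuous, a minimum exists for all $\mu,W\ge0$.

Let us find the structure of any solution. The equation for $w$ has a non-negative coefficient, so $w$ is non-negative and convex. There is no charge near $t=0$, so $w=\sigma t$ there, with $\sigma>0$ if $W>0$. Introduce
$$\tau=\frac{w^2}{m^2},\qquad\ell=1+\frac{2t\dot w}w\ge3$$
for $t<1$, with $\ell=3$ if $w\equiv0$. Differentiation gives
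$$\frac{2t\dot m}m=\ell\tau-1,\qquad\ddot m=\sqrt\tau\,\ddot w+\frac m{4t^2}(1-\tau)(3+\ell^2\tau).\tag{12}$$

Thus $m$ is strictly convex on $(0,1)$. Between two successive points with $\phi=m$, the function $\phi$ would be a chord of $m$ and would lie above it. The contact set in $(0,1)$ is therefore empty or a single interval $[t_1,t_2]$. It stays away from the wall because $\phi(1)\le W$. We call its interior the *cloud*. There may also be a layer of charge $q=n(\{1\})$ on the wall.

At a contact point the left derivatives obey $\dot m\le\dot\phi\le0$, so $\ell\tau\le1$ and $\tau\le1/3$. A point charge there would make $\dot m-\dot\phi$ jump by $(\lambda\tau-1)n(\{t\})<0$, which is impossible at a minimum of $m-\phi$. The fields are thus continuously differentiable on $(0,1)$.

In the cloud $n=\ddot m$, which we solve using (12). With $x=\ln z$ the result is
$$\tau_x=2\ell\tau(1-\tau),\qquad\ell_x=h-(\ell-1)(\ell-3),\qquad h=\lambda\frac{(1-\tau)(3+\ell^2\tau)}{1-\lambda\tau}.\tag{13}$$
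Outside the cloud the same equations hold with $h=0$. For $\ell\ge3$ and $\tau\le1/3$,
$$\partial_\tau\ln h\ge\frac1{\tau+3/\ell^2}-\frac1{1-\tau}\ge0 .$$
In the cloud we also have $\ell^2\tau\le\ell$ and $\lambda(1-\tau)/(1-\lambda\tau)\le2$, so $h\le2(\ell+3)$. It follows that, everywhere,
$$\ell<7,\qquad\ell_x\le6(\ell-1).\tag{14}$$

**The edges of the cloud.** The intercept $m-t\dot m$ is strictly decreasing and $\dot m$ is strictly increasing. The function
$$B=m-w+(1-t)(\dot m-\dot w)=m(1-\sqrt\tau)\Big[1-\frac{(1-t)(1+\ell\sqrt\tau)}{2t}\Big]$$
is also strictly increasing. Indeed $\dot B=(1-t)(\ddot m-\ddot w)$, and in the cloud $\ddot m-\ddot w=(1-\lambda\sqrt\tau)n>0$.

At $t_1$ the straight line $\phi$ is tangent to $m$, so $m-t\dot m=\mu$. At $t_2$ we have $\dot m=-q\le0$ and $B=\phi(1)-W\le0$, and one of the two vanishes. The cloud is therefore the set of $t<1$ where
$$t>t_1,\qquad\ell\tau<1,\qquad(1-t)(1+\ell\sqrt\tau)>2t,\tag{15}$$
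with
$$t_1+\sigma^2t_1^4=\frac9{4\mu^2}.\tag{16}$$
Once the second or third inequality fails, it fails for all larger $t$.

This description also holds when there is no contact, with $t_1$ defined by (16). In that case $\phi$ is linear and $\phi(1)=\min(\mu,W)$. At a point obeying (15), the tangent to $m$ would lie below $\phi$ at both ends of $[0,1]$, contradicting $\phi\le m$.

**Comparing two solutions.** Take two solutions with $W,\tilde W>0$. We claim that
$$\tilde\tau(t_0)\ge\tau(t_0),\quad\tilde\ell(t_0)\ge\ell(t_0),\quad\tilde t_1\le\max(t_0,t_1)\quad\Longrightarrow\quad\dot{\tilde w}\ge\dot w\ \text{ on }[t_0,1).\tag{17}$$
We use Kamke's theorem [17]: if the right side of each equation of a system is non-decreasing in the other variable, a supersolution that starts above a solution stays above it. This applies to (13), with or without $h$.

Let $t_a$ be the first point of $[t_0,1)$ with $\tilde\ell\tilde\tau\ge1$, or $t_a=1$ if there is none. Divide $[t_0,t_a]$ at the edges of the two clouds, and suppose the ordering of $\tau$ and $\ell$ holds at the start of one piece. If the untilded solution is in its cloud on that piece, (15) shows that the tilded one is too. Kamke's theorem then carries the ordering to the end of the piece. It thus holds up to $t_a$, and implies $\dot{\tilde w}\ge\dot w$ there.

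Beyond $t_a$, $\tilde w$ is linear. So is $w$, unless its cloud ends at some $t_2>t_a$. For that case note that
$$\dot w^2=\frac{\ell-1}{4t^3}\cdot\frac{(\ell-1)\tau}{1-\tau},$$
where the last factor is at most one exactly when $\ell\tau\le1$. By (14), $(\ell-1)/t^3$ is non-increasing. The largest slope of $w$ therefore satisfies
$$\dot w(t_2)^2\le\frac{\ell(t_2)-1}{4t_2^3}\le\frac{\ell(t_a)-1}{4t_a^3}\le\frac{\tilde\ell(t_a)-1}{4t_a^3}\le\dot{\tilde w}(t_a)^2,$$
which proves (17).

**Monotonicity.** Let $\tilde\mu\ge\mu$ and $\tilde W\le W$, and suppose that $\tilde w>w$ somewhere. If $\tilde\sigma\ge\sigma$, then $\tilde t_1\le t_1$ by (16), and (17) applies at any small $t_0$. If $\tilde\sigma<\sigma$, it applies at the first crossing point, which must lie beyond $\tilde t_1$. In both cases $\tilde w-w$ is non-decreasing from $t_0$ on, so $\tilde W>W$, a contradiction. We conclude that
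$$\tilde\mu\ge\mu,\quad\tilde W\le W\quad\Longrightarrow\quad\tilde w\le w,\quad\tilde m\le m,\quad0\le\tilde\sigma\le\sigma .\tag{18}$$
In particular the solution for given $(\mu,W)$ is unique.

If $\tilde\sigma=\sigma$, then (17) and (18) give $\tilde w=w$. So $\tilde\sigma<\sigma$ whenever $\tilde W<W$. The inequality is also strict if $\tilde\mu>\mu$, $W>0$ and the tilded solution has a cloud, since $\tilde w$ then bends before $t_1$. *The condensate and the local baryon mass never increase with $\mu$, and the condensate decreases strictly once the cloud has formed.*

Finally, $m\ge\phi\ge\mu-\rho t$, with equality at the first point that carries charge. Hence
$$\rho=\max\Big\{0,\ \max_{0<t\le1}\frac{\mu-m(t)}t\Big\}.\tag{19}$$
Where it is positive, $\rho$ is thus strictly increasing in $\mu$, so $\rho$ and $W$ also determine the solution. It is strictly decreasing in $W$ there as well, because at equal $\mu$ a larger $\sigma$ gives a strictly larger $w$ by (17).

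### 3.4 High density and the equation of state

We now allow $W$ to be any non-increasing function of $\mu$ with $W\le W_0$, the Dirichlet condition being a special case. We assume $W_0^4<27/4$. This says that in vacuum $m$ is smallest on the wall, so that $m_N=W_0$. The physical mass, with $z_m^{-1}=330$ MeV and $\nu=5/2$, corresponds to $W_0=1.14$.

Convexity gives $w\le W_0t$, so $\tau\le W_0^2t^3$ and $\ell\tau<1$ for $t\le1/3$. By (15) and (16), for $\mu>\mu_c=3\sqrt3/2$ the cloud contains $(t_1,1/3)$. On this interval $0\le h-3\lambda\le ct^3$, with $c$ independent of $\mu$. Put
$$\kappa=\sqrt{1+3\lambda},\qquad L=\tfrac12\ln(t/t_1),\qquad G(L)=\cosh\kappa L+\kappa^{-1}\sinh\kappa L .$$
This is the $\kappa$ of Eq. (2).

The function $\bar\ell=2+G'/G$ solves the equation for $\ell$ with $h=3\lambda$, and equals 3 at $t_1$. The difference $D=\ell-\bar\ell$ obeys
$$D_x=h-3\lambda-(\ell+\bar\ell-4)D,$$
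so $0\le D\le ct^3/6$. Integrating $d\ln(w/t)/dx=\ell-3$ gives
$$w(t)=\sigma t\,e^{-L}G(L)\,e^{\varepsilon},\qquad0\le\varepsilon\le ct^3/36\qquad(t_1\le t\le1/3).\tag{20}$$

The tangent to $w$ at $t=1/3$ reaches the wall at the height $\ell w$, so
$$W\ge\ell w\big|_{t=1/3}\ge\frac\sigma3\,e^{-L}(2G+G').$$
The right side increases with $L$, and $L\ge\ln(\mu/\mu_c)$ at $t=1/3$. This yields the explicit bound
$$\sigma\le\frac{W\,R}{\cosh(\kappa\ln R)+\frac{1+\lambda}\kappa\sinh(\kappa\ln R)},\qquad R=\frac\mu{\mu_c}\ge1 .\tag{21}$$
Hence $\sigma=O(W\mu^{1-\kappa})$, even when the scalar is held fixed on the wall.

To see that this rate is exact, suppose $W\to W_\infty>0$ and fix $t\le1/3$. By (18), $w(t)$ decreases with $\mu$. By (14) it stays above $W_\infty t^3$, so it has a positive limit. Also $\mu^2t_1\to9/4$, so
$$e^{-L}G\simeq\frac{\kappa+1}{2\kappa}\Big(\frac{2\mu\sqrt t}3\Big)^{\kappa-1}.$$
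Eq. (20) now shows that the upper and lower limits of $\ln(\mu^{\kappa-1}\sigma)$ are finite and differ by at most $ct^3/36$. Since $t$ can be arbitrarily small, they coincide. If $W_\infty=0$, (21) gives a zero limit. Thus
$$\lim_{\mu\to\infty}\mu^{\kappa-1}\sigma=C<\infty,\qquad C>0\iff W_\infty>0 .\tag{22}$$
The interpretation is simple. The cloud fills a range of scales from $z\sim1/\mu$ to $z\sim1$, and in this range the operator $\bar qq$ has dimension $2+\kappa$ instead of 3.

Whenever a cloud is present, $\rho=-\dot m(t_1)$. With $y=\sigma^2t_1^3$, Eqs. (12) and (16) give the exact relation
$$\rho=\frac{4\mu^3}{27}(1+y)(1-2y),\qquad y(1+y)^3=\Big(\frac3{2\mu}\Big)^6\sigma^2 .\tag{23}$$
Since $y$ does not increase with $\mu$, the ratio $\rho/\mu^3$ does not decrease. The speed of sound therefore obeys $c_s^2=d\ln\mu/d\ln\rho\le1/3$ throughout the cloud phase. Integrating (23) with (22) gives the pressure
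$$P=\frac{\mu^4}{27}+{\rm const}+O(\mu^{-2\kappa}).$$
This has the form of a bag model, although all the charge is carried by baryons. In terms of the density, $\sigma\propto\rho^{-(\kappa-1)/3}$ when $C>0$. Inserting $N_c=3$ and $g=9.3$ gives $\lambda=0.243$ and $\kappa-1=0.32$.

## 4 A more phenomenological wall

The sum rule (7) explains the weak density dependence noticed in Ref. [4]. In physical units, the Dirichlet condition and $|s|\le n$ imply
$$|\sigma-\sigma_0|\le g\rho/4 .$$
This holds at any $N_c$, with any number of levels, and with or without the vector field. For $g=9.3$ and $\sigma_0=(311\ {\rm MeV})^3$, the drop at $\rho_0$ is below 10%. With these parameters, Eq. (1) can be reached only if $W$ responds to the medium.

We therefore add a wall potential $U(W)$, $W\ge0$, to the large $N_c$ theory, and choose $W$ to minimize
$$\Omega(\mu,W)=U(W)+\min{\cal F},\qquad\partial_\mu\Omega=-\rho .$$
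We assume only that the vacuum energy ${\cal V}=U+W^2/2\lambda$ is lower semicontinuous, grows without bound, and has a unique global minimum at $W_0>0$.

Let $W$ and $\tilde W$ be minimizers at $\mu<\tilde\mu$. The exchange argument of Section 3.1, an instance of Topkis's method [18], gives
$$\int_\mu^{\tilde\mu}\big[\rho(\mu',\tilde W)-\rho(\mu',W)\big]\,d\mu'\ge0 .$$
Suppose $\tilde W>W$. By the remark after (19), the integrand is negative unless both densities vanish. They must then vanish on the whole interval, so both states are the vacuum and $\tilde W=W=W_0$, a contradiction.

Hence $W$ is non-increasing and $W\le W_0$. By (18), *the condensate and the nucleon mass are non-increasing in $\mu$ for every wall potential*, including across first order transitions. For $W_0^4<27/4$, all of Section 3.4 applies as well.

If $U$ is a smooth function of ${\rm Tr}X^\dagger X$, so that $U'(0)=0$, we can say more. At a minimizer with $W>0$, varying the wall value gives
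$$U'(W)+\dot w(1)/\lambda+q=0 .$$
For $\mu>\mu_c$ we have $\phi(t_2)=m(t_2)>1$ and $\phi(1)\le W$, so $q\ge1-W$. Then $U'(W)\le W-1$, which fails for small $W$. Thus $W$ cannot approach zero through positive values. *Either chiral symmetry is restored exactly at a finite $\mu$, or the power law (22) holds with $C>0$.*

We finally return to low density. Without a cloud, $w=Wt$ and $\phi=\mu(1-t)+Wt$ for $\mu>W$. The condition $\phi<m$ for $t<1$ reads
$$\mu^2t(1-t)^2+2\mu Wt^2(1-t)<1,$$
and it holds whenever $\mu^2+2\mu W<27/4$. In this range $\mu=W+\rho$ and ${\cal V}'(W)=-\rho$. For the example ${\cal V}=\frac K2(W-W_0)^2$ with $K>1$, the function $\Omega$ is convex in $W$ there, and
$$\frac\sigma{\sigma_0}=\frac{m_N(\rho)}{m_N(0)}=1-\frac{\rho}{KW_0}$$
until $W$ reaches zero. The $N_c=3$ parameters give $\rho_*=1.65\rho_0$, so $K=1.44$ reproduces Eq. (1). This is a fit of one parameter. It makes the in-medium condensate a solution of the field equations, whereas the phenomenological analysis of Ref. [4] imposed it by hand.

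## 5 Summary

We have determined analytically how the chiral condensate depends on density in hard-wall AdS/QCD with bulk baryons. With only the nucleon level, at any $N_c$, the nucleon mass decreases strictly to zero. The condensate lies below its vacuum value and eventually turns negative.

With all levels and the vector repulsion, the mean field equations reduce at large $N_c$ to the free boundary problem (10). Its solution is unique for each wall value. For $\lambda\le3/2$ and any wall potential, the condensate is non-negative and non-increasing at all densities. When the vacuum nucleon is bound to the wall, the condensate obeys the bound (21) and the scaling law (22), whose exponent does not depend on the wall potential. It also fixes the equation of state through (23).

These results hold in the homogeneous mean field approximation on a fixed metric, so they do not address crystalline phases such as those of Ref. [19]. In the second part $N_c\to\infty$ is taken before $\mu\to\infty$, and the numbers quoted there for $N_c=3$ are indicative only. The $1/N_c$ correction to the exponent and the extension to isospin asymmetric matter remain open.
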